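# Sharp thresholds for forward and backward superfluorescence in a longitudinally pumped medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from amplified spontaneous emission to superfluorescence in a swept-gain medium is derived analytically for both directions of emission. The calculation keeps retardation, spontaneous decay and full saturation, and is exact to leading order for weak noise of amplitude $e^{-\Lambda}$. Let $\tau_2$ be the excited-state lifetime and $\sigma_r$ the resonant cross section. In any medium longer than $(\ln 2/4)c\tau_2$, the threshold density for a backward burst during the inversion window is $32\Lambda^2/[(4-\pi)^2\sigma_rc\tau_2]$, independent of length. At this density the forward pulse has already saturated part of the medium, but an energy balance along backward rays shows that it does not move the threshold. Above threshold the first burst tends to a hyperbolic secant with explicit delay and height. In a long medium at high density, the backward peak intensity grows linearly with density and the forward one quadratically.

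## I. Introduction

An inverted sample can release its energy as a delayed cooperative burst, known as superfluorescence (SF) [1,2]. The burst grows from fluctuations, which set its delay and jitter [3,4]. If relaxation stops this growth early, the output is amplified spontaneous emission (ASE) [5,6]. This competition is central to lasers pumped by an X-ray free electron laser (XFEL) [7], where a short-lived inversion follows the pump at the speed of light.

Forward emission is well studied. There are classical swept-gain solutions [8], quantum and stochastic descriptions of X-ray SF [9,10], and recent Bessel-function solutions for a decaying inversion that is either undepleted [11] or spatially uniform [12]. Emission in both directions has been modelled for air lasers [13].

The closest work is that of Kuan and Liao [14], who simulated both waves in an XFEL-pumped medium and identified SF by a pulse area above $\pi/2$. They found that optical depth controls the forward transition. They attributed the backward transition to the sample becoming shorter than a transient gain length.

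To my knowledge, three questions have remained open:

1. How does the backward threshold depend on length and density?
2. Is it shifted by the forward pulse, whose ringing [15] can re-invert the atoms?
3. What are the delay and height of the backward burst?

I answer them here in the weak-noise limit of the model of Ref. [14]. The forward threshold, which is the one suggested by the known linear solutions, is established along the way.

Section II gives the model and Sec. III its linear solution. Section IV states the nonlinear result, which is proved in Secs. V and VI. Section VII discusses the length-induced transition, and Sec. VIII is a summary.

## II. Model

A pump transfers atoms of density $n$ from $|0\rangle$ to $|2\rangle$, which decays to $|1\rangle$ at the rate $\Gamma=1/\tau_2$. I take the pump to be strong, unattenuated and much shorter than $\tau_2$, as in the analytical part of Ref. [14].

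Time is measured in units of $\tau_2$ and length in units of $c\tau_2$. The time since the pump passed is $s=t-z$. For a sample of length $L$, define

$$\ell=\frac{L}{c\tau_2},\qquad g=\frac{n\sigma_rc\tau_2}{4},\qquad \alpha=n\sigma_rL=4g\ell .$$

Let $w=\rho_{22}-\rho_{11}$ and $2i\rho_{21}^\pm=p^\pm+\xi^\pm$, where $\xi^\pm$ is the polarization generated by the noise alone. The Maxwell–Bloch equations of Ref. [14] for the Rabi frequencies $\Omega^\pm$ become

$$\partial_sp^\pm=-\tfrac12p^\pm+w\Omega^\pm, \tag{1}$$

$$\partial_z\Omega^+=g(p^++\xi^+),\qquad (2\partial_s-\partial_z)\Omega^-=g(p^-+\xi^-), \tag{2}$$

$$\partial_sw=-1-w-\sum_\pm\mathrm{Re}\,[\Omega^{\pm*}(p^\pm+\xi^\pm)]. \tag{3}$$

At $s=0$, $w=1$ and $p^\pm=\Omega^\pm=0$. No light enters either face.

A white Langevin force with variance proportional to the undepleted population $e^{-s}$ gives

$$\xi^\pm=e^{-\Lambda-s/2}\sum_{j=1}^M\chi_j(z)B_j^\pm(s). \tag{4}$$

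The $B_j^\pm$ are independent complex Brownian motions. The continuous functions $\chi_j\ge0$ sum to one and describe $M$ slices of the sample. Any $M\geq1$ with $\ln M=o(\Lambda)$ is allowed.

I take $\Lambda\to\infty$ with $\ell$ and $h=\Lambda/\sqrt g$ fixed. All estimates hold with probability tending to one, and all limits are in probability. In particular, $\max|\xi^\pm|\le e^{-\Lambda+o(\Lambda)}$.

Without fields, the inversion and its integral are

$$w_0=2e^{-s}-1,\qquad W=\int_0^sw_0\,ds'=1-w_0-s. \tag{5}$$

The *inversion window* is $0\le s\le s_0=\ln2$.

The Bloch length, defined by $R^2=w^2+|p^+|^2+|p^-|^2$, obeys

$$\partial_sR^2=1-R^2-(1+w)^2-2w\sum_\pm\mathrm{Re}(\Omega^{\pm*}\xi^\pm). \tag{6}$$

Equation (2) gives $|\Omega^\pm|\le Cg(1+\sup R)$. The last term is therefore exponentially small and $R\le1+o(1)$, so the unique local solution extends over the whole window.

## III. Analytical solutions

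### A. Gain exponents

Use coordinates $x=(u,y)$, with $y=z$, $u=s$ for the forward wave and $y=\ell-z$, $u=s-2y$ for the backward wave. Each wave satisfies

$$\partial_y\Omega=g(p+\xi),\qquad \partial_up=-\tfrac12p+w\Omega. \tag{7}$$

A *path* is a curve with $du,dy\ge0$. Its action in a profile $f\ge0$ is

$$\mathcal A[f]=\int2\sqrt{f\,du\,dy}. \tag{8}$$

For constant $f$, the maximal action gives the familiar exponent of active coupled waves [16]. Let $\Phi(x)$ be the largest $\mathcal A[w_0]$ among paths ending at $x$. Let $G_\pm(\ell,s)$ be its value at the exit face.

For any weight $q>0$,

$$2\sqrt{f\,du\,dy}\le q\,du+\frac fq\,dy. \tag{9}$$

On a backward path, choose $f=w_0$ and $q=r_\nu+\nu$, where $r_\nu=\sqrt{w_0/2+\nu^2}$ and $\nu$ is constant. Then

$$2\sqrt{w_0\,du\,dy}\le r_\nu\,ds+\nu(ds-4\,dy), \tag{10}$$

with equality exactly when $dy/ds=(r_\nu+\nu)/(4r_\nu)$.

The only constraint is $\int dy\le\ell$. The bound is attained with $\nu=0$ if $\ell\ge s/4$, and otherwise with the unique $\nu<0$ for which $\int dy=\ell$. For the forward wave the Cauchy–Schwarz inequality suffices. Hence

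$$G_+=2\sqrt{\ell W(s)},\qquad G_-=\min_{\nu\le0}\Big[\int_0^sr_\nu\,ds'+\nu(s-4\ell)\Big]<G_+ . \tag{11}$$

The integral is elementary. For $2\nu^2<1$,

$$\int r_\nu\,ds=-\sqrt{2-4\nu^2}\,(v-\arctan v),\qquad v=\frac{\sqrt2\,r_\nu}{\sqrt{1-2\nu^2}}. \tag{12}$$

For $\ell\ge s/4$, the optimal backward path moves at one third of the speed of light, and $G_-$ is independent of length. In particular,

$$G_-(\ell,s_0)=\frac{4-\pi}{2\sqrt2}\qquad\text{for }\ell\ge\ell_*=\frac{\ln2}{4}. \tag{13}$$

### B. The linear field

Let $(\Omega_0,p_0)$ solve Eq. (7) with $w=w_0$. Then

$$\Omega_0(x)=ge^{-\Lambda}\sum_j\int dy'\,\chi_j\int e^{-(u-u'+s')/2}K(x,x')\,dB_j(s'). \tag{14}$$

The integral covers the past of $x$. The kernel solves $K_{uy}=gw_0K$ and equals one on the two characteristics through $x'$.

Let $S(x,x')$ be the maximal action between the two points. Uniformly away from $s=s_0$,

$$K=V\,I_0(\sqrt g\,S)\,[1+O(g^{-1/2})], \tag{15}$$

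with $V$ smooth and positive. In the forward direction this is exact with $V=1$.

For the backward direction I use Hadamard's construction [17]. The endpoint of the extremals in Eq. (10) has a positive derivative with respect to $\nu$, so they neither cross nor focus. Thus $S^2$ is smooth up to the characteristics and $S_uS_y=w_0$. The transport equation

$$V_uS_y+V_yS_u+V(S_{uy}-w_0/S)=0$$

then has a smooth positive solution equal to one on the characteristics.

By direct differentiation, $F_g=VI_0(\sqrt gS)$ satisfies $\partial_u\partial_yF_g=(gw_0+V_{uy}/V)F_g$. The associated Volterra series has positive terms, so $F_{g-C}\le K\le F_{g+C}$ for some constant $C$. This proves Eq. (15).

Since $\ln M=o(\Lambda)$, the root-mean-square linear output is

$$\langle|\Omega_0|^2\rangle^{1/2}=\exp[\sqrt g\,G_\pm-\Lambda+o(\Lambda)]. \tag{16}$$

## IV. Transition between ASE and SF

For the wave considered, let $s_e$ solve $G_\pm(\ell,s_e)=h$ if $G_\pm(\ell,s_0)>h$. Otherwise set $s_e=s_0$.

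**Result.** Consider the nonlinear equations (1)–(4). The following statements hold for the forward output at every length. They hold for the backward output if $\ell\ge\ell_*$, or $\ell\le1/40$, or $s_e\le0.4$.

**(i) ASE.** If $G_\pm(\ell,s_0)<h$, then

$$\max_{s\le s_0}|\Omega^\pm|=\exp[\sqrt g\,G_\pm(\ell,s_0)-\Lambda+o(\Lambda)].$$

The area emitted during the inversion window tends to zero.

**(ii) SF.** If $G_\pm(\ell,s_0)>h$, put $a=\partial_sG_\pm(\ell,s_e)$. There are a random phase $\phi$ and a random delay $s_D\to s_e$ such that

$$\frac{\Omega^\pm(s)}{\sqrt g}-2ae^{i\phi}\,\mathrm{sech}\big[a\sqrt g\,(s-s_D)\big]\to0, \tag{17}$$

uniformly on $0\le s\le s_D+T/\sqrt g$ for every fixed $T$.

The limiting pulse has area $2\pi$. The probability that the area in the window exceeds $\pi/2$ therefore jumps from zero to one at

$$\alpha_+=\frac{\Lambda^2}{1-\ln2},\qquad \alpha_-=\frac{4\ell\Lambda^2}{G_-(\ell,s_0)^2}. \tag{18}$$

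For $\ell\ge\ell_*$, the backward threshold is a condition on density alone:

$$\boxed{\,n_*=\frac{32\,\Lambda^2}{(4-\pi)^2\,\sigma_r\,c\tau_2}\,} \tag{19}$$

Linear theory is not enough to prove Eq. (19). The forward wave saturates within the causal past of the backward burst, and its ringing can raise $w$ above $w_0$.

## V. Backward gain in the saturated medium

### A. A bound on growth

Put $m=\sqrt{R^2+\eta^2}$ and $f=(m+w)/2$, with $\eta>0$ fixed and arbitrarily small. Suppose that

$$\partial_y\Omega=g(p+F_1),\qquad \partial_up=-\tfrac12p+w\Omega+F_2,$$

with zero incoming data and $|F_{1,2}|\le e^{\sqrt g\varphi}$. Then

$$|\Omega(x)|+|p(x)|\le e^{\sqrt g[\psi(x)+o(1)]},\qquad \psi(x)=\sup\{\varphi(x')+\mathcal A[f]\}, \tag{20}$$

where the supremum runs over all $x'$ and all paths from $x'$ to $x$.

The proof uses an exponential weight in the manner of Agmon [18]. After increasing $f$ arbitrarily little in its definition, $\psi$ grows by at least $2\sqrt{f\Delta u\Delta y}$ in every small causal step. Extend the coefficients slightly beyond the domain and mollify. With arbitrarily small error, $\psi$ is then smooth and nondecreasing, with $\psi\ge\varphi$ and $\psi_u\psi_y\ge f$.

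For $\omega=e^{-2\sqrt g\psi}$,

$$
\begin{aligned}
\partial_u\frac{\omega|p|^2}{m}+\partial_y\frac{\omega|\Omega|^2}{g}\le{}&2\omega\Big[\Big(1+\frac wm\Big)\mathrm{Re}\,\Omega^*p-\frac{\sqrt g\psi_u}{m}|p|^2-\frac{\psi_y}{\sqrt g}|\Omega|^2\Big]\\
&+C\omega\Big(\frac{|p|^2}{m}+\frac{|\Omega|^2}{g}\Big)+Cg .
\end{aligned}
$$

Here Eq. (6) bounds $\partial_um/m$ independently of $g$. The bracket is nonpositive because $f\ge(m+w)^2/(4m)$.

Gronwall's inequality bounds the integral of $|\Omega|^2+|p|^2$ over the past of $x$ by $g^Ce^{2\sqrt g\psi(x)}$. Integrating the equations along both characteristics gives Eq. (20).

### B. Energy balance along a backward path

Write $G=G_-(\ell,s_e)$, and work in the past $s+2z\le s_e$ of the exit point. Since $G\le h$, forward saturation is expected only in

$$\Sigma=\{2\sqrt{zW(s)}\ge G\}.$$

Assume for now that the forward wave is exponentially small outside $\Sigma$. Assume also that the backward wave is exponentially small until the last time at which $\Sigma$ meets this past. Section VI justifies both assumptions. In this section I suppress errors that vanish as $\Lambda\to\infty$ and then $\eta\to0$. Thus $f=w_0$ outside $\Sigma$.

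Prolong a backward path so that it starts at $s=0$ and ends at the exit point. Let $(z_a,s_a)$ and $(z_b,s_b)$ be its first and last contacts with $\Sigma$. Write $w_a=w_0(s_a)$ and $w_b=w_0(s_b)$.

The key estimate is the following. Choose $\bar w\ge w_a$ and $0<w_f<\bar w$, and let $e^sq(s)$ be positive and nonincreasing. Between the contacts,

$$\int\frac fq\,dy\le\int\frac{\max(w_0,w_f)+X}{q}\,dy,\qquad X=\frac{(\bar w-2w_f)^2}{4(\bar w-w_f)}. \tag{21}$$

For $\bar w=w_a=2w_f$, this says that ringing can at most hold the effective inversion at half of its value at first contact.

To prove it, let $D=w_0-w$. Equations (2), (3) and (6) give

$$\partial_s(e^sD)=\partial_z\frac{e^s|\Omega^+|^2}{2g},\qquad \partial_s[e^s(R^2-w_0^2)]=4D-e^sD^2\le4D. \tag{22}$$

Multiply the first identity by $\mu=1-w_0/\bar w\ge0$. Integrate it over $z_b\le z\le z_1$, for any $z_1\in[z_b,z_a]$, and from time $s_a$ up to the path. No forward light enters at $z_b$, the outgoing flux is nonnegative, and $D=0$ for $s\le s_a$ in this range. Since $\mu'=2e^{-s}/\bar w$,

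$$0\le\int_{z\le z_1}\Big[e^s\mu D-\frac2{\bar w}\int_0^sD\,ds'\Big]dy\le\int_{z\le z_1}e^sJ\,dy,\qquad J=\mu D-\frac{R^2-w_0^2}{2\bar w}. \tag{23}$$

For $\lambda>0$, the expression $(R+w)/2+\lambda J$ is linear in $w\in[-R,R]$. At the two ends it equals

$$w_0+(1-\lambda)(R-w_0)-\frac{\lambda(R-w_0)^2}{2\bar w}\qquad\text{and}\qquad \frac{\lambda\bar w}2-\frac{\lambda(R+w_0-\bar w)^2}{2\bar w}.$$

With $\lambda=\bar w/[2(\bar w-w_f)]$, these are at most $w_0+X$ and $w_f+X$, respectively.

Combining this with Eq. (23) proves Eq. (21) for $1/q=e^s$ on every final piece of the path. Any nondecreasing weight $e^{-s}/q$ is a positive superposition of such pieces, so Eq. (21) follows. For the same reason, it remains true if $f$ is replaced by $w_0$ on an initial piece.

### C. Paths through the saturated region lose gain

Under the conditions of Sec. IV, there is a $\kappa>0$ such that

$$\mathcal A[f]\le G-\kappa\quad\text{for every backward path that meets }\Sigma. \tag{24}$$

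The bounds below depend continuously on the contact points, which range over a compact set. It therefore suffices to show that they are strictly below $G$. The margin then also survives a small enlargement of $\Sigma$ or of $s_e$.

Suppose first that $w_a\le2w_b$. Use Eq. (21) with $\bar w=w_a=2w_f$ and the optimal weight $q=r_\nu+\nu$. This weight is admissible, since $\nu\le0$ gives

$$-\frac{q'}q=\frac{1+w_0}{4r_\nu q}\ge\frac{1+w_0}{2w_0}\ge1.$$

Equation (10) yields $\mathcal A[f]\le G$. The inequality is strict if the optimal path avoids $\Sigma$, because the piece after the last contact then cannot be optimal.

**Early bursts, $s_e\le0.4$.** The optimal path has action density $w_0/(2r_\nu)$. Split its action at time $s$ into $G_1+G_2=G$. Then $W(s)\le2r_\nu(0)G_1$ and $z(s)\le G_2/[4r_\nu(s_e)]$. Hence

$$4zW\le\frac{G^2}{2\sqrt{w_0(s_e)}}<G^2,$$

so this path avoids $\Sigma$.

It remains to exclude $w_a>2w_b$. That would imply $s_b>\ln(4/3)$ and $W(s_a)<0.1452$. A straight trial path of depth $\ell'=\min(\ell,s_e/4)$ gives

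$$G^2\ge4(0.634)\,\ell'(s_e-2\ell'). \tag{25}$$

Because $G^2\le4\ell W(s_a)$, it follows that $s_e/2\le s_e-2\ell'<0.23$. Equation (25) then gives $G^2/2\ge0.1458\,(s_e-0.23)$. The last contact, however, requires

$$G^2/2\le(s_e-s_b)W(s_b)\le0.2124\,(s_e-0.2876).$$

These two bounds are incompatible for $s_e\le0.4$.

**Short media, $\ell\le1/40$ and $s_e\ge0.4$.** Put $W_e=W(s_e)>0.259$ and $\Delta W=W_e-W(s_a)$. The trial path $dy=\ell w_0\,ds/W_e$ gives $G^2\ge4\ell(W_e-2\ell)$. The action before first contact is thus at most

$$2\sqrt{(\ell-z_a)W(s_a)}\le2\sqrt{\ell(2\ell-\Delta W)}.$$

For the remainder, use Eq. (21) with $q\propto e^{-s}$ and $\bar w=w_a=2w_f$. The Cauchy–Schwarz inequality bounds this action by $2\sqrt{\ell w_a(s_e-s_a)}\le2\sqrt{3\ell\Delta W}$. The last step uses $s_0-s\le w_0\le(s_0-s)/\ln2$. The total is at most $2\sqrt{8\ell^2}$, which is below $G$ because $10\ell<W_e$.

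**Long media, $\ell\ge\ell_*$ and $s_e\ge0.4$.** Now $G=\int_0^{s_e}r_0\,ds$. The distance from the optimal path to the boundary of $\Sigma$ is

$$\delta(s)=\frac{G^2}{4W(s)}-\frac{s_e-s}4 .$$

This is convex in $s$. It is concave in $s_e$, because $(G^2)''=w_0-G(1+w_0)/\sqrt{2w_0}<0$ for $s_e\ge0.4$. Lower bounds thus need checking only at the ends of an interval of $s_e$. Equation (12) gives:

| $s_e$ | $0.4$ | $0.55$ | $\ln2$ |
|---|---|---|---|
| $G^2/2$ | $0.025365$ | $0.038476$ | $0.046054$ |

Let $s_f=\ln(3/2)$, where $w_0=1/3$. Four facts follow from these values.

1. The optimal path avoids $\Sigma$. Indeed $W\le s/2+0.0685$, so $(s_e-s)W\le(s_e+0.137)^2/8<G^2$.
2. A contact requires $(s_e-s)W\ge G^2/2$. Hence $0.08\le s_a\le s_b\le0.537$, and $s_b\ge s_f$ implies $s_e>0.55$.
3. For $s\le\ln(6/5)$, $\delta\ge0.024$. For $s\le0.13$, $\delta\ge0.043$, and $\delta\ge0.061$ if also $s_e\ge0.55$.
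4. On $[s_f,0.537]$, $\delta\ge\delta_*(s)=0.0198+0.154(s-0.43)$, where $\delta_*\le0.0363$. For $s_e=s_0$ this follows from the tangent at $s=0.43$.

By the first fact, only $w_a>2w_b$ remains. Take $w_f=1/3$. If $s_a\ge0.13$, take $\bar w=0.76$, so that $X<0.0052$. Otherwise take $\bar w=0.85$, so that $X<0.0163$.

Let $\tilde r=\sqrt{(w_0+X)/2+\nu^2}$ with $0\le\nu\le0.04$. Between the contacts use

$$q=\tilde r+\nu\quad(s\le s_f),\qquad q=[\tilde r(s_f)+\nu]\,e^{s_f-s}\quad(s\ge s_f).$$

This weight is admissible because $1-w_0\ge0.15>2X+4\nu(\nu+\tilde r)$. Equations (9) and (21) then give the integral of Eq. (10), with $r_\nu$ replaced by $\tilde r$ before $s_f$ and by $\tilde r(s_f)e^{s-s_f}$ afterwards.

The integral of $ds-4dy$ is $4[\delta(s_b)-\delta(s_a)]$ between the contacts and $-4\delta(s_b)$ after them. Also $\tilde r-r_0\le(X/2+\nu^2)/(2r_0)$, and

$$\int_{0.08}^{s_f}\frac{ds}{2r_0}<0.312,\qquad\int_{0.08}^{s_0}\frac{ds}{2r_0}<1.06,\qquad\int_{s_f}^{0.537}\frac{e^{s-s_f}\,ds}{2r_0(s_f)}<0.173 .$$

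If $s_b<s_f$, then $w_a>2/3$, so $s_a<\ln(6/5)$. Use $\nu=0.04$ from $s_a$ to the exit. By the third fact, for either choice of $\bar w$,

$$\mathcal A[f]-G\le0.156X+1.06\nu^2-4\nu\delta(s_a)<0.$$

If $s_b\ge s_f$, use Eq. (10) with a multiplier $\nu'\ge\nu$ after the last contact. Then

$$\mathcal A[f]-G\le0.49\Big(\frac X2+\nu^2\Big)-4\nu[\delta(s_a)-0.0363]+H_{\nu'}(s_b), \tag{26}$$

$$H_{\nu'}(s)=\frac{e^{s-s_f}-1}{\sqrt6}+\int_s^{s_0}r_{\nu'}\,ds'-\int_{s_f}^{s_0}r_0\,ds'-4\nu'\delta_*(s).$$

Choose $\nu=0$ if $s_a\ge0.13$, and $\nu=0.04$ otherwise. In both cases the terms preceding $H_{\nu'}$ sum to less than $0.0013$.

The function $H_{\nu'}$ is convex, so its endpoint values bound it on an interval. Equation (12) gives:

| Interval of $s_b$ | $\nu'$ | $H_{\nu'}$ at left end | $H_{\nu'}$ at right end |
|---|---|---|---|
| $[s_f,\,0.46]$ | $0.05$ | $-0.00151$ | $-0.00151$ |
| $[0.46,\,0.537]$ | $0.15$ | $-0.00144$ | $-0.00178$ |

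The right side of Eq. (26) is therefore negative. This completes the proof of Eq. (24).

## VI. Formation of the emitted pulse

Call the wave under study the signal, and consider case (ii) first. By Eq. (16), there is an exit point $x_D$, at a time $s_\Lambda\to s_e$, where $\langle|\Omega_0|^2\rangle=g$. Then $Z=\Omega_0(x_D)/\sqrt g$ is a standard complex Gaussian variable.

The gradient of $\Phi$ at the limiting exit point is $(a,b)$, with $ab=w_0(s_e)$. Define

$$(U,Y)=\sqrt g\,(x-x_D),\qquad\zeta=aU+bY,\qquad Q=\{\zeta\ge-\epsilon\sqrt g\}.$$

Work in $U\le T$, $Y\le0$, with $T$ arbitrary but fixed. Choose $\epsilon$ sufficiently small, and then $\eta\ll\epsilon^2$. For a backward signal, enlarge $\Sigma$ to $\{2\sqrt{zW}\ge G-4\epsilon\}$. For a forward signal, take $\Sigma$ empty.

### A. Before the burst

Suppose that, up to some time, $|w-w_0|\le e^{-1.75\epsilon\sqrt g}$ outside $\Sigma\cup Q$. Apply Eq. (20) with $F_1=\xi$ and $\varphi=-h+o(1)$.

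The other wave is at most $e^{-3\epsilon\sqrt g}$ outside $\Sigma$. For a forward signal this follows from $G_-<G_+$, since $Q$ adds only $O(\epsilon)$ to an action. For a backward signal it follows from the definition of $\Sigma$; forward paths that meet $Q$ have action $O(\sqrt\epsilon)$.

A signal path ending outside $Q$ has action at most $h-0.95\epsilon$ if it avoids $\Sigma$, and at most $h-\kappa$ otherwise. The signal is thus at most $e^{-0.9\epsilon\sqrt g}$ outside $Q$. Equation (3) now improves the assumed bound on $w-w_0$, so by continuity these bounds hold throughout.

One step needs care. Equation (24) requires a small backward back-action for the whole duration of $\Sigma$, including times later than the point being estimated. To ensure this, first truncate the backward term of Eq. (3) at $\pm e^{-1.77\epsilon\sqrt g}$ until $\Sigma$ ends, omitting $p^-$ from $R$. The estimates above apply to the truncated system and show that the truncation is never active. By uniqueness it can be removed.

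The difference $(\Omega-\Omega_0,\,p-p_0)$ obeys Eq. (20) with source $F_2=(w-w_0)\Omega_0$. Here $|\Omega_0|\le e^{\sqrt g[\Phi-h+o(1)]}$. Precede each path by the optimal linear path to its starting point.

If the combined path avoids $\Sigma$, it carries the extra factor $e^{-1.75\epsilon\sqrt g}$. If it meets $\Sigma$, Eq. (24) applies by the last remark of Sec. V B. Consequently,

$$|\Omega-\Omega_0|+|p-p_0|\le e^{-2.5\epsilon\sqrt g}\quad\text{outside }Q. \tag{27}$$

For case (i), repeat the argument with $Q$ empty and $\epsilon\ll h-G_\pm(\ell,s_0)$. Equation (20) gives the upper bound. At fixed exit times just before $s_0$, the difference $\Omega-\Omega_0$ is exponentially smaller than the Gaussian field $\Omega_0$. Equation (16) then gives the matching lower bound, which proves (i).

### B. The burst

In Eq. (14), sources away from the start of the optimal path contribute an exponentially small fraction on $Q$. For sources approaching that point, Eq. (15) gives $K(x,x')/K(x_D,x')\to e^\zeta$. The ratio is bounded by $Ce^{0.9\zeta}$ for all nearby sources.

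The noise covariance is nonnegative, so these kernel estimates carry over to root-mean-square estimates. Dominated convergence gives

$$\iint_Qe^{-0.8\zeta}\,\big|\Omega_0/\sqrt g-Ze^\zeta\big|\,dU\,dY\to0 .$$

Integrating the linear equations along both characteristics turns this into the uniform estimate

$$\big(\Omega_0/\sqrt g,\;p_0\big)=Z(1,b)e^\zeta+o(1)\,e^{0.8\zeta}\quad\text{on }Q. \tag{28}$$

The undamped equations for one wave have an exact solution with this leading edge, the sine-Gordon kink. With $\phi=\arg Z$ and $\theta=4\arctan[|Z|e^\zeta/(4a)]$, it is

$$\Omega_k=\sqrt g\,e^{i\phi}\partial_U\theta,\qquad p_k=ab\,e^{i\phi}\sin\theta,\qquad w_k=ab\cos\theta .$$

The comparison with it follows the usual passage from linear to nonlinear instability [19]. Set

$$\Delta=\Big(\frac{\Omega-\Omega_0-\Omega_k}{\sqrt g},\;p-p_0-p_k\Big)+Z(1,b)e^\zeta,\qquad N(\zeta_1)=\sup_{Q,\ \zeta\le\zeta_1}e^{-2.4\zeta}|\Delta| .$$

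By Eq. (27), $N=o(1)$ on the incoming boundary of $Q$. The components satisfy $\partial_Y\Delta_1=\Delta_2$ and

$$\partial_U\Delta_2=w_0\Delta_1-\frac{\Delta_2}{2\sqrt g}+\frac{(w-w_0)\Omega-(w_k-ab)\Omega_k}{\sqrt g}+o(1)\,e^{2.4\zeta}.$$

While $N\le1$, the scaled fields are $O(e^{0.8\zeta})$ and differ from the kink by at most $o(1)e^{0.8\zeta}+Ne^{2.4\zeta}$. By Eq. (3), the two depletions differ by at most $o(1)e^{1.6\zeta}+CNe^{3.2\zeta}$. The source above is therefore at most $o(1)e^{2.4\zeta}+CNe^{4\zeta}$.

Since $w_0\le1.1\,ab$ on $Q$, homogeneous solutions grow no faster than $e^{1.1\zeta}$ in the norm $\max(|\Delta_1|,|\Delta_2|/b)$. Hence

$$N(\zeta_1)\le o(1)+C\int_{-\epsilon\sqrt g}^{\zeta_1}e^{1.6\zeta}N(\zeta)\,d\zeta ,$$

and Gronwall's inequality gives $N\to0$. The constants depend on $T$ and $|Z|$, and $\ln|Z|$ is bounded in probability. Setting $Y=0$ proves Eq. (17), with

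$$s_D=s_\Lambda+\frac{\ln(4a/|Z|)}{a\sqrt g}.$$

The jitter has the logarithmic form familiar from one-way SF [2,4].

## VII. Length-induced backward transition

The noise strength cancels from the ratio of the thresholds in Eq. (18). Expanding Eq. (11) at large $|\nu|$ for short media, and using Eq. (13) for long ones, gives

$$\frac{\alpha_-}{\alpha_+}=
\begin{cases}
1+\dfrac{2\ln2-1}{(1-\ln2)^2}\,\ell+O(\ell^2)\approx1+4.10\,\ell, & \ell\to0,\\[3mm]
\dfrac{32(1-\ln2)}{(4-\pi)^2}\,\ell\approx13.3\,\ell, & \ell\ge\ell_* .
\end{cases} \tag{29}$$

At fixed $\alpha\ge2.31\,\alpha_+$, backward SF therefore disappears as the length increases through

$$L_c\approx0.075\,\frac{\alpha}{\alpha_+}\,c\tau_2 .$$

This revises the interpretation of Ref. [14]. The transition length is proportional to the optical depth rather than fixed by the lifetime. Shortening a long sample at fixed $\alpha$ helps only because it raises the density above $n_*$. A sample of any length $\ell\geq\ell_*$ emits backward SF once $n>n_*$.

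The two bursts also scale differently. For $\ell\ge\ell_*$, in physical units:

| | Forward | Backward |
|---|---|---|
| Peak of $\lvert\Omega\rvert^2$ | $[\alpha\Gamma w_0(s_e)/\Lambda]^2$ | $n\sigma_rc\Gamma\,w_0(s_e)/2$ |
| Delay far above threshold | $\tau_2\Lambda^2/\alpha$ | $\Lambda\sqrt{8\tau_2/(n\sigma_rc)}$ |

The backward time scale is the cooperation time of Arecchi and Courtens [20].

For $\tau_2=1$ ps, Ref. [14] finds that the forward crossover begins near $\alpha=500$. Taking this as $\alpha_+$ gives $n_*\approx3.5\times10^{15}\,\mathrm{mm}^{-3}$. That is ten times the largest density among its marked data points, where no backward burst was seen. For $\alpha=1500$ it gives $L_c\approx0.07$ mm. This lies between the lengths $0.025$ mm and $0.25$ mm at which backward SF was present and suppressed. These comparisons are only consistency checks, because I have not estimated finite-$\Lambda$ corrections.

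For $1/40<\ell<\ell_*$ and delays longer than $0.4\tau_2$, I have not proved Eq. (24), so the sharp backward threshold remains open in that range. The proof still excludes a burst if $n<n_*$, by using the long-medium $\Sigma$, or if $\alpha<\alpha_+$. It guarantees a burst if $G_-(\ell,0.4)>h$. By Eq. (25), these bounds on the density differ by less than a factor of two.

## VIII. Summary

The ASE–SF transition found numerically in Ref. [14] has been derived from the nonlinear two-wave equations in the weak-noise limit. Forward SF sets in at a fixed optical depth. In media longer than $(\ln2/4)c\tau_2$, backward SF sets in at the fixed density of Eq. (19), and the saturated forward pulse leaves this value unchanged. The delay, height and shape of the first burst follow in both directions.

The results concern a one-dimensional medium with an instantaneous pump, observed during the inversion window. Finite pump duration, diffraction and later re-emission are not covered. Within this setting, backward emission from a long XFEL-pumped sample can be switched on by raising its density, without shortening it.
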